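# First-Order Mott Transition in the Extended Hubbard Chain with Pair Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled chain with hopping $t$, on-site coupling $U$, nearest-neighbor coupling $V$ and pair hopping $W$ is treated rigorously for $t\le10^{-4}\max\{|V|,|W|/2\}$. For all signs and ratios of $V$ and $W$, we prove a direct first-order transition in $U$ from a paired phase to a Mott insulator and locate it to within $O(t^2)$. The paired phase has a spin gap and the Mott phase a charge gap. These gaps, and the associated nonlocal orders, persist at the transition. For $W=-2V>0$ the paired phase has exact $\eta_\pi$ long-range order. On the line $U=2V\to\infty$ the Mott phase ends at $|W|=\sqrt{16\ln2-8}\,t\simeq1.76t$. This is close to the conjectured superconducting threshold, but the phase beyond it is a charge-ordered insulator.

## I. Introduction

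In the half-filled extended Hubbard chain, a Mott insulator competes with a charge-density wave (CDW) near $U=2V$. A bond-ordered phase separates them at weak coupling [1]. At strong coupling, simulations and perturbation theory give a first-order transition [2,3]. Pair hopping [4] adds a third competitor, a superconductor made of on-site pairs with momentum $0$ or $\pi$ ($\eta_0$ or $\eta_\pi$ pairing [5]).

Put $m_x=n_{x\uparrow}+n_{x\downarrow}-1$, $p_x=m_x^2$ and $d_x=c_{x\downarrow}c_{x\uparrow}$. We call a site *paired* if $p_x=1$, that is, if it is empty or doubly occupied. At the particle-hole symmetric chemical potential the Hamiltonian is

$$
H=\sum_x\Big[T_x+\frac U2p_x+Vm_xm_{x+1}+W(d_x^\dagger d_{x+1}+{\rm h.c.})\Big],\tag{1}
$$

where $T_x=-t\sum_\sigma(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.})$ and $t>0$. We write

$$J=\max\{|V|,|W|/2\}.$$

Japaridze and Sarkar [6] derived the weak-coupling phase diagram of (1) by bosonization. They asked whether pair hopping can produce superconductivity when $U,V\gg W$. They also conjectured a transition to an $\eta_\pi$ superconductor at $W\simeq2t$ along $U=2V$.

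Beyond weak coupling, the case $V=0$ has been studied numerically and in mean-field theory [7]. At $t=V=0$ the Mott state is known to set in at $U=4|W|/\pi$ [8].

The rigorous results known to us do not reach the transition when $t\ne0$. Bond-by-bond energy bounds give sufficient conditions for $\eta$-paired ground states [9]. Quantum Pirogov–Sinai theory [10] treats perturbations of classical models with finitely many ground states. Grover [11] recently proved a Mott gap on arbitrary graphs; for (1) his condition reads $W=0$ and $U>4|V|+4(1+\sqrt2)t$. Yin and Lucas [12] proved stability of order in certain gapless magnets, starting from a classical Peierls condition.

The difficulty is that both competing phases of (1) can be gapless. At $t=0$ the Mott state is macroscopically degenerate, and for $|W|>2|V|$ the paired state is a critical XXZ chain.

We overcome this with a variational argument. We show that a domain wall can be located by measurements whose total energy cost is $O(t)$, however long the interval in which it lies. A wall pinned to a known bond carries energy of order $J$. Ground states therefore cannot contain large domains of both phases. The proof uses no expansion, no reflection positivity and no sign condition on $W$.

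Section II develops this argument, Section III derives the phase diagram, and Section IV compares it with weak coupling and states what remains open.

## II. Domain walls and local measurements

### A. Ground states

Let $E_L$ be the lowest energy of an open chain of $L$ sites, over all electron numbers. Its normalized ground-state projector is invariant under gauge rotations and under $c_{x\sigma}\to(-1)^xc^\dagger_{x\sigma}$. A bond joining two such states has zero expectation. Hence $E_L$ is subadditive, and

$$e=\lim_{L\to\infty}E_L/L,\qquad E_L\ge Le.\tag{2}$$

By a *ground state* we mean a translation-invariant state $\omega$ of the infinite chain with energy $e$ per site. This includes the translation-averaged limits of half-filled ground states on rings. Indeed, a lowest state on one half of a ring and its particle-hole image on the other half form a half-filled trial state of energy $Le+o(L)$.

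Every ground state is a mixture of *ergodic* ground states, in which spatial averages of local observables have vanishing variance [13].

We say that $\omega$ has a *charge gap* $\Delta$ if

$$\omega(A^\dagger[H,A])\ge\Delta\,\omega(A^\dagger A)\tag{3}$$

for every local $A$ that changes $N_\uparrow+N_\downarrow$ by a definite nonzero amount. A *spin gap* is defined in the same way with $N_\uparrow-N_\downarrow$. Either gap bounds the cost of adding or removing one electron.

### B. Domain labels

Introduce spin and charge heights

$$s_x=\sum_{z\le x}(n_{z\uparrow}-n_{z\downarrow}),\qquad g_x=2\sum_{z<x}m_z+m_x.$$

Only their differences are used, so the starting point of the sums does not matter. Let $S_{ab}$ and $Q_{ab}$ be the sums of $n_{x\uparrow}-n_{x\downarrow}$ and of $m_x$ over $a\le x\le b$.

We use two ways of splitting off a perturbation $Y=\sum_xY_x$ from $H$. Each comes with a strength $y$, a site variable $u_x$ and a label $\lambda_x$.

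- **Scheme I.** Take $Y_x=T_x$, $y=2t$ and $u_x=p_x$. The label is $(1,s_x)$ on a paired site and $(0,g_x)$ otherwise. Thus
$$\mathbf 1[\lambda_a=\lambda_b]=p_ap_b\mathbf 1[S_{ab}=0]+(1-p_a)(1-p_b)\mathbf 1[Q_{ab}=0].\tag{4}$$

- **Scheme II**, used only for $V>0$. Include the pair hopping in $Y_x$, and take $y=2t+|W|$ and $u_x=m_x$. The label consists of the label of scheme I together with $g_x$.

Both schemes have the following properties.

**(a)** The projector $\mathbf 1[\lambda_a=\lambda_b]$ acts within $[a,b]$. It commutes with $H-Y$, as does each $u_x$. In scheme I this holds because pair hopping can change $Q_{ab}$ only when an endpoint is paired. In scheme II, $H-Y$ is diagonal.

**(b)** In the occupation basis, the absolute row sums of $Y_x$ are at most $y$. Every nonzero matrix element changes both $u_x$ and $u_{x+1}$, and changes no label except $\lambda_x$ and $\lambda_{x+1}$.

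**(c)** Call a bond a *defect* if $\lambda_x\ne\lambda_{x+1}$. This means $p_x\ne p_{x+1}$ in scheme I and $m_x+m_{x+1}\ne0$ in scheme II.

A defect is *pinned* in a state if $u_x$ and $u_{x+1}$ have definite values that form a defect.

### C. The energy of a pinned defect

**Lemma 1.** *A state of an open chain of $L$ sites with $k$ pinned defects on disjoint bonds has energy at least $Le+k\gamma$, where $\gamma=J/22$.*

*Proof.* We first show that joining two chains at paired end sites gains at least $2\gamma$.

On a paired site, $\tau^1=d+d^\dagger$, $\tau^2=i(d-d^\dagger)$ and $\tau^3=m$ are Pauli matrices. The coupling between two paired sites is

$$h=\sum_{i=1}^3J_i\,\tau^i\otimes\tau^i,\qquad(J_1,J_2,J_3)=(W/2,W/2,V).$$

Put $\Sigma=\sum_iJ_i^2$, so that $J^2\le\Sigma\le3J^2$.

Constrain the two end sites to be paired. The far ends may be constrained in the same way. Let $K_1,K_2\ge0$ be the projected Hamiltonians minus their lowest eigenvalues, and let $\varrho_1,\varrho_2$ be their normalized ground-state projectors. By gauge and particle-hole symmetry, both end pseudospins are maximally mixed. In the product state, therefore,

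$$\langle h\rangle=0,\qquad\langle h^2\rangle=\Sigma,\qquad\langle h^3\rangle=-6J_1J_2J_3\le2J\Sigma.$$

The projection removes single-electron hopping at the end site. Conjugating $K_1$ by $\tau^i$ at that site thus only reverses two Pauli couplings on the adjacent bond. Hence $\langle\tau^iK_1\tau^i\rangle\le4J$, and likewise for $K_2$. Since $\langle\tau^i\tau^j\rangle=\delta_{ij}$ at each end,

$$\langle h(K_1+K_2)h\rangle\le8J\Sigma.$$

Apply $1-h/(10J)$ to the product state. This preserves all constraints, and the resulting state has

$$
\langle K_1+K_2+h\rangle\le\frac{-\Sigma/(5J)+\Sigma/(10J)}{1+\Sigma/(100J^2)}\le-\frac J{11}=-2\gamma.
$$

Let $F_L$ and $G_L$ be the lowest energies with one and with both ends paired. We have shown

$$E_{2L}\le2F_L-2\gamma,\qquad G_{2L}\le2G_L-2\gamma.$$

Using (2), and iterating the second inequality, we obtain

$$F_L\ge Le+\gamma,\qquad G_L\ge Le+2\gamma.\tag{5}$$

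Now cut the given chain at its pinned defects. A cut bond has expectation $0$, or $V>0$ in scheme II when $m_x=m_{x+1}=\pm1$. Each cut produces at least one paired end. Summing (2) and (5) over the pieces proves the lemma. ∎

A *local measurement* is a finite family of operators $M_i$ on a finite interval, each of definite fermion parity, with $\sum_iM_i^\dagger M_i=1$. Its energy cost is

$$\delta E=\sum_i\omega(M_i^\dagger[H,M_i]).$$

Call the outcome $i$ *successful* if some defect within the interval is pinned on the range of $M_i$.

**Lemma 2.** *In a ground state, a local measurement with success probability $P$ costs $\delta E\ge\gamma P$.*

*Proof.* We repeat the operation at positive density, as in the usual proof that energy minimizers are locally stable [13]. Restrict $\omega$ to $L$ sites, where its energy is $Le+O(1)$. Perform $n\propto L$ translates of the measurement, spaced so that no bond touches two of them.

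The mean energy becomes $Le+n\,\delta E+O(1)$, and the mean number of successes is $nP$. Applying Lemma 1 to each joint outcome gives $n\,\delta E+O(1)\ge\gamma nP$. Let $n\to\infty$. ∎

In particular, take the single unitary $e^{\pm i\alpha B}$ and let $\alpha\to0$. This gives $\omega([H,B])=0$ for every even local $B$.

### D. Finding a defect

If $\lambda_a\ne\lambda_b$, there is a defect between $a$ and $b$. Ordinary bisection would find it at a cost bounded only by a multiple of $y\ln(b-a)$. Measuring block averages gently removes the logarithm.

**Lemma 3.** *For any $a<b$ there is a measurement on $[a,b]$ that succeeds whenever $\lambda_a\ne\lambda_b$. In any state in which this event has probability $P$,*

$$\delta E\le\sum_{x\in\{a-1,\,a,\,b-1,\,b\}}|\langle Y_x\rangle|+96\,yP.\tag{6}$$

*Proof.* All measurement operators below are diagonal in the occupation basis. By (a) they commute with $H-Y$, so only $Y$ contributes to the cost.

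*Step 1: the endpoints.* Measure $u_a$ and $u_b$. By (b), this sets to zero the expectations of the $Y_x$ that touch $a$ or $b$, which accounts for the sum in (6). These expectations remain zero afterwards.

Next measure whether $\lambda_a=\lambda_b$. This is free, because it commutes with all other $Y_x$. Stop if the labels agree. Otherwise define

$$q_x=1\ \ (x\le a),\qquad q_x=\mathbf 1[\lambda_x=\lambda_a]\ \ (a<x<b),\qquad q_x=0\ \ (x\ge b).$$

Each of the remaining $Y_x$ changes at most $q_x$ and $q_{x+1}$.

*Step 2: a gentle test.* Let $\bar q(C)$ be the average of $q_x$ over a block $C$ of $r$ sites. Given a threshold $\theta$ and a tolerance $\delta$, let $\phi$ equal $0$ below $\theta-\delta$, equal $\pi/2$ above $\theta+\delta$, and be linear in between. The test has two operators:

- $\cos\phi(\bar q(C))$, the outcome *low*, which guarantees $\bar q(C)\le\theta+\delta$;
- $\sin\phi(\bar q(C))$, the outcome *high*, which guarantees $\bar q(C)\ge\theta-\delta$.

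As in the IMS localization formula [14], the test multiplies each matrix element of $Y_x$ by $\cos(\phi-\phi')$, where $\phi,\phi'$ belong to the two configurations.

For the $r-1$ inner bonds of $C$ we have $|\phi-\phi'|\le\pi/(2\delta r)$. For the two boundary bonds the bound is half as large. The norm of a Hermitian matrix is at most its largest absolute row sum. Hence, in any state, the test costs at most

$$r\,y\cdot\frac12\Big(\frac{\pi}{2\delta r}\Big)^2=\frac{\pi^2y}{8\delta^2r}.\tag{7}$$

*Step 3: bisection.* We maintain two adjacent blocks of equal length, $B$ on the left and $B'$ on the right, such that with certainty

$$\bar q(B)\ge\tfrac12-\xi,\qquad\bar q(B')\le\tfrac12+\xi,\qquad\xi\ge0.\tag{8}$$

Choose $R=24\cdot2^k\ge2(b-a)$. Then (8) holds with $\xi=0$ for $B=(a-R,a]$ and $B'=(a,a+R]$.

To halve the length, split $B\cup B'$ into four consecutive equal blocks $C_1,\dots,C_4$. Test $C_2$ with threshold $\frac12-\xi$.

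- If the result is low, then $\bar q(C_1)=2\bar q(B)-\bar q(C_2)\ge\frac12-\xi-\delta$. Keep $(C_1,C_2)$.
- If it is high, test $C_3$ with threshold $\frac12+\xi$. If this result is low, keep $(C_2,C_3)$.
- If both results are high, then $\bar q(C_4)=2\bar q(B')-\bar q(C_3)\le\frac12+\xi+\delta$. Keep $(C_3,C_4)$.

In each case (8) holds for the new pair, with $\xi+\delta$ in place of $\xi$.

For tested blocks of length $24\cdot2^j$ use $\delta_j=\frac1{10}(4/5)^j$, and continue down to $j=0$. The final value of $\xi$ is strictly less than $\sum_{j\ge0}\delta_j=\frac12$. There are at most two tests at each scale, so by (7) their total cost is at most

$$\frac{\pi^2y}{4}\cdot\frac{100}{24}\sum_{j\ge0}\Big(\frac{25}{32}\Big)^j=\frac{100\pi^2}{21}\,y<47y.$$

*Step 4: pinning.* Since $\xi<\frac12$, the final block $B$ contains a site with $q=1$, and $B'$ contains a site with $q=0$. Hence $(B\cup B')\cap[a,b]$ contains a defect. Measure $u_x$ on these at most 48 sites. By (c) this pins a defect, at a cost of at most $49y$.

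Steps 3 and 4 are reached with probability $P$, which proves (6). ∎

### E. Long-range order of the labels

**Lemma 4.** *Suppose $y\le J/5000$, and put $\epsilon=(320y/J)^2<0.0041$. Let $\omega$ be a ground state and $\kappa=|\omega(Y_x)|$. Then, for all $a<b$,*

$$\omega(\lambda_a\ne\lambda_b)\le\frac{160\,\kappa}{J}\le\epsilon,\qquad\kappa\le\frac{640\,y^2}{J}.\tag{9}$$

*Proof.* Lemmas 2 and 3 give $(\gamma-96y)P\le4\kappa$. Since $\gamma-96y\ge J/40$, the first inequality follows.

Let $\Pi$ project onto a defect on the bond $(x-1,x)$. The operator $Y_x$ changes $u_x$ but not $u_{x-1}$, so $(1-\Pi)Y_x(1-\Pi)=0$. The Schwarz inequality then gives

$$\kappa\le2y\sqrt{\omega(\Pi)}\le2y\sqrt{160\kappa/J}.$$

This yields the other two bounds. ∎

## III. Strong-coupling phase diagram

Throughout this section $t\le10^{-4}J$. Let $e_X(V,W)$ be the ground-state energy per site of the XXZ chain with bond Hamiltonian $h$, which is known exactly [15]. Put

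$$U_0=-2e_X,\qquad\rho=\omega(p_x).$$

For example, $U_0=4|W|/\pi$ at $V=0$, and $U_0=(8\ln2-2)V$ at $2V=|W|$. At half filling, $\rho/2$ is the double occupancy.

### A. Paired and Mott sectors

**Theorem 1.** *Let $\epsilon=(640t/J)^2$. Every ergodic ground state is of one of the following two types.*

- **Paired:** $\rho\ge1-\epsilon$. *It has a spin gap of at least $J/40$, and $\omega(S_{ab}=0)\ge1-2\epsilon$ for all $a<b$.*
- **Mott:** $\rho\le\epsilon$. *It has a charge gap of at least $J/40$, and $\omega(Q_{ab}=0)\ge1-2\epsilon$ for all $a<b$.*

*There is a value $U_c$ with*

$$|U_c-U_0|\le5200\,t^2/J\tag{10}$$

*such that only the paired type occurs for $U<U_c$, only the Mott type occurs for $U>U_c$, and both occur at $U_c$. At $U_c$ the slope $\partial e/\partial U$ drops by at least $\frac12-\epsilon$.*

*Proof.* Use scheme I.

*The two types.* By (9), $\omega(p_a\ne p_b)\le\epsilon$. Averaging over $a$ and $b$ and using ergodicity gives $2\rho(1-\rho)\le\epsilon$. Hence $\rho\le\epsilon$ or $\rho\ge1-\epsilon$.

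Let $\Pi_{ab}$ be the first term of (4) in the paired case, and the second term in the Mott case. Then

$$\omega(\Pi_{ab})\ge1-2\epsilon,\tag{11}$$

which proves the statements about $S_{ab}$ and $Q_{ab}$.

*The gaps.* Let $A$ carry spin in the paired case, or charge in the Mott case. Choose $a$ and $b$ on opposite sides of its support.

For small $\alpha$, perform the measurement with operators $\alpha A$ and $M=(1-\alpha^2A^\dagger A)^{1/2}$. Since $\omega([H,M])=0$, it costs

$$\alpha^2\omega(A^\dagger[H,A])+\omega\big((M-1)[H,M-1]\big)=\alpha^2\omega(A^\dagger[H,A])+O(\alpha^4).$$

After the outcome $\alpha A$, apply the measurement of Lemma 3. Its conditional cost is at most $100y$. Lemma 2, in the limit $\alpha\to0$, gives

$$\omega(A^\dagger[H,A])+100y\,\omega(A^\dagger A)\ge\gamma\,\omega\big(A^\dagger\mathbf 1[\lambda_a\ne\lambda_b]A\big).\tag{12}$$

We have $A\Pi_{ab}=\Pi'A$, where $\Pi'$ has the same endpoint conditions as $\Pi_{ab}$ but a nonzero value of $S_{ab}$ or $Q_{ab}$. Since $\Pi'\le\mathbf 1[\lambda_a\ne\lambda_b]$, the right side of (12) is at least $\gamma\,\omega(A^\dagger A\,\Pi_{ab})$.

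Let $X_n$ be the average of $\Pi_{ab}$ over $-2n<a\le-n$ and $n\le b<2n$. A unit translation changes $X_n$ by at most $4/n$ in norm. If $\Gamma_k$ is the average of $k$ consecutive translates of $A^\dagger A$, then

$$\omega(A^\dagger AX_n)=\omega(\Gamma_kX_n)+O(k/n).$$

By the Schwarz inequality, $\omega(\Gamma_kX_n)$ differs from $\omega(A^\dagger A)\,\omega(X_n)$ by at most the standard deviation of $\Gamma_k$. This tends to zero by ergodicity.

Average (12) over $a$ and $b$, let $n\to\infty$, and then let $k\to\infty$. With (11) we obtain (3), with

$$\Delta=(1-2\epsilon)\gamma-100y\ge J/40.\tag{13}$$

*The transition.* At $t=0$ every $p_x$ is conserved. A singly occupied site then contributes zero energy, and a paired stretch of $\ell$ sites contributes at least $\ell(U/2+e_X)$. The energy density is therefore

$$e_0(U)=\min\{0,(U-U_0)/2\}.$$

Hopping has zero expectation when all $p_x$ are fixed. Together with (9), this gives

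$$e_0(U)-2560\,t^2/J\le e(U)\le e_0(U).\tag{14}$$

A ground state at $U$, used as a trial state at $U'$, gives

$$e(U')\le e(U)+(U'-U)\rho/2.\tag{15}$$

Set $U'=U_0$ and use (14). A paired state at $U>U_0$, or a Mott state at $U<U_0$, must then satisfy

$$(1-\epsilon)\,|U-U_0|/2\le2560\,t^2/J.$$

Adding (15) to its version with $U$ and $U'$ exchanged shows that $\rho$ cannot increase with $U$. The two types are thus separated by a single value $U_c$, which obeys (10).

Limits of ground states from either side are ground states at $U_c$, with $\rho\ge1-\epsilon$ and $\rho\le\epsilon$ respectively. Their ergodic components include both types. Applying (15) to them gives the jump of the slope. ∎

### B. Charge-ordered sector

- $V>0$ and $2t+|W|\le V/5000$.

**Theorem 2.** *In this sector every ergodic ground state has a charge gap of at least $V/40$, whatever the value of $U$. Those of paired type have long-range CDW order:*

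$$(-1)^{b-a}\omega(m_am_b)>0.98\qquad(a<b).\tag{16}$$

*Moreover, at fixed $t$ and $W$,*

$$\lim_{V\to\infty}V(U_c-2V)=\tfrac12W^2-(8\ln2-4)\,t^2.\tag{17}$$

For $W=0$, Eq. (17) is the perturbative boundary of Refs. [2,3].

*Proof.* Use scheme II, with $\epsilon$ as in Lemma 4.

*The gap.* By (9), $\omega(g_a=g_b)\ge1-\epsilon$. A charged operator between $a$ and $b$ shifts $g_b-g_a$. The derivation of (13) therefore applies with $\Pi_{ab}=\mathbf 1[g_a=g_b]$.

*The order.* Suppose $\lambda_a=\lambda_b$ and $p_a=1$. Then $S_{ab}=0$, so the number of singly occupied sites between $a$ and $b$ is even. Also $g_a=g_b$, so

$$\tfrac12(m_a+m_b)=-\sum_{a<x<b}m_x\equiv b-a-1\pmod2.$$

This forces $m_am_b=(-1)^{b-a}$. In a paired state the event considered has probability at least $1-2\epsilon$. The opposite sign requires $\lambda_a\ne\lambda_b$. The left side of (16) is thus at least $1-3\epsilon>0.98$.

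*The limit.* Put $U=2V+\zeta/V$ with $\zeta$ fixed. On a ring of even length $L$,

$$H=VD+Y+\frac{\zeta}{2V}\sum_xp_x,\qquad D=\frac12\sum_x(m_x+m_{x+1})^2.$$

We use the standard canonical transformation [16]. Write $Y=\sum_kY^{(k)}$ with $[D,Y^{(k)}]=kY^{(k)}$, and let $Z=\sum_{k\ne0}Y^{(k)}/k$. This is an anti-Hermitian sum of bounded finite-range terms. Taylor's formula gives, with the error measured in norm,

$$e^{Z/V}He^{-Z/V}=VD+Y^{(0)}+\frac{H_2}V+O(L/V^2),$$

$$H_2=\frac\zeta2\sum_xp_x+\frac12[Z,Y+Y^{(0)}].$$

Each local term of $Y^{(0)}$ is Hermitian and annihilates configurations that have no defect on its three bonds. Hence $Y^{(0)}\ge-CD$, with $C$ independent of $V$ and $L$.

Defect-free trial states have energy $O(L/V)$. It follows that the defect density of the transformed ground states tends to zero as $V\to\infty$. It also follows that $Ve$ is at least their $H_2$ density minus $O(1/V)$. Conversely, every defect-free state gives an upper bound on $Ve$, up to the same error. By compactness of the set of translation-invariant states, $Ve$ converges to the least $H_2$ density among defect-free states.

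Such states are mixtures of states with $m_x\equiv0$ and with $m_x=\pm(-1)^x$. On them $H_2$ reduces to

$$\frac\zeta2\sum_xp_x-\sum_{k>0}\frac1kY^{(k)\dagger}Y^{(k)}.$$

For $m_x\equiv0$, a hop has $k=1$. Each bond contributes $4t^2(\mathbf S_x\cdot\mathbf S_{x+1}-\frac14)$, and the least density is $-4t^2\ln2$ [15].

For $m_x=\pm(-1)^x$, each bond allows two electron hops with $k=1$ and one pair hop with $k=4$. Therefore

$$\lim_{V\to\infty}Ve=\min\Big\{-4t^2\ln2,\ \ \frac\zeta2-2t^2-\frac{W^2}4\Big\}.$$

By (15), $Ve$ is concave in $\zeta$, with $\rho/2$ the slope of a supporting line. Hence $\rho\to1$ below the crossing of the two branches, and $\rho\to0$ above it. The crossing point is the right side of (17). ∎

The charge gap excludes superconducting order in every local channel (compare Ref. [17]). Let $O=\sum_{x=1}^\ell e^{iqx}O_x$, where the $O_x$ are translates of a local pair operator. Applying (3) to $O$ and $O^\dagger$ gives

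$$\frac V{40}\,\omega(O^\dagger O+OO^\dagger)\le\omega\big([O^\dagger,[H,O]]\big)\le C\ell.$$

The pair structure factor is thus bounded at every momentum $q$.

### C. Superconducting sector

- $W=-2V>0$.

Here $J=W/2$ and $U_0=W$. Sufficient conditions for $\eta$ pairing on this line are known [9]. The next result shows that it persists exactly up to the Mott transition, with no phase in between.

**Theorem 3.** *On this line every paired ergodic ground state has $\rho=1$ and*

$$(-1)^{b-a}\omega(d_a^\dagger d_b)=\tfrac14\big[1-\omega(m_x)^2\big]\qquad(a\ne b).\tag{18}$$

*Yang's half-filled $\eta_\pi$ state, for which (18) equals $\frac14$, is a ground state if and only if $U\le U_c$.*

*Proof.* Let $\Pi_x$ project the bond $(x,x+1)$ onto $2^{-1/2}(d_x^\dagger+d_{x+1}^\dagger)|0\rangle$. The intersite interaction equals $Vp_xp_{x+1}+2W\Pi_x$. The other three states of two paired sites form the $\eta_\pi$ triplet, and $T_x$ annihilates them.

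Put $\nu=1-\rho$, $w=\omega(\Pi_x)$ and $\kappa=|\omega(T_x)|$. Since $\|T_x\|=2t$,

$$\kappa\le2t(w+2\nu).\tag{19}$$

The empty lattice has energy density $(U-W)/2$. Hence

$$\frac{U-W}2\ge e\ge\frac{U-W}2(1-\nu)+2Ww-\kappa.$$

By (10), $U\le U_c\le W+t$, so $2Ww\le\kappa+t\nu$. Inserting this in (19) gives $\kappa\le5t\nu$. The first inequality of (9), together with ergodicity, now yields

$$2\nu(1-\nu)\le160\kappa/J\le0.08\,\nu.$$

Since $\nu\le\epsilon$, we must have $\nu=0$. Then $\kappa=w=0$ and $e=(U-W)/2$.

After the change $d_x\to(-1)^xd_x$, every neighboring pair of pseudospins is in a triplet. The state is therefore supported on the totally symmetric subspace of each interval. Consequently the left side of (18) equals $\frac14[1-\omega(m_am_b)]$, and $\omega(m_am_b)$ is the same for all $a\ne b$. By ergodicity it equals $\omega(m_x)^2$.

Yang's state has energy density $(U-W)/2$, so it is a ground state for $U\le U_c$. It has $\rho=1$, so Theorem 1 excludes it for $U>U_c$. ∎

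## IV. Discussion and summary

These results answer the question of Ref. [6] at strong coupling. For $V\ge5000(2t+|W|)$ the chain is an insulator at every $U$, so pair hopping produces no superconductivity there.

They also decide the conjecture on the line $U=2V$ when $U$ is large. Fix $t$ and $W$, and put

$$W_*=\sqrt{16\ln2-8}\;t\simeq1.76\,t.$$

By (17), for all sufficiently large $U=2V$ the ground state is of Mott type if $|W|<W_*$ and of paired type if $|W|>W_*$. An abrupt pairing transition near $2t$ thus does survive as $U\to\infty$. By (16), however, the paired state is a CDW insulator. The conjectured superconducting threshold $W\simeq2t$ cannot hold along the whole line. Our results do not test it for $U\lesssim t$.

Theorem 1 also restricts how far the weak-coupling phases extend. It gives $\omega(e^{i\pi S_{ab}})\ge1-4\epsilon$ in the paired phase and $\omega(e^{i\pi Q_{ab}})\ge1-4\epsilon$ in the Mott phase, at every distance. These are the parity orders of Ref. [18]. In the bosonization classification of that reference, neither order is present in the Luttinger liquid or in the bond-located spin-density wave, which are sectors C2 and D1 of Ref. [6]. As characterized by these order parameters, both sectors are absent for $t\le10^{-4}J$.

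Several questions remain open. The constant $10^{-4}$ has not been optimized and is far from realistic couplings. We do not exclude a weak dimerization within either phase. The XXZ limit suggests that the paired phase has power-law superconducting correlations for $|W|>2|V|$ and CDW order for $2V>|W|$, up to shifts that vanish with $t$. We have identified its local order only in the sectors of Theorems 2 and 3. The first-order transition, the gaps and the nonlocal orders are proved for every ratio $V/W$.
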